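\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\title{Small Coalgebras with the Generating Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iovanov proved that every coalgebra $C$ embeds in a coalgebra $D$ which generates its right comodules. The known constructions add infinitely many simple comodules or infinitely many primitive elements. We show that, over any field, $D$ can be chosen with the same coradical as $C$, of the same dimension if $C$ is infinite dimensional, and of finite type if $C$ is. For pointed coalgebras with finite quiver we determine exactly when the quiver can be left unchanged. A connected coalgebra $C\neq K$ needs no new primitive element unless it is cofree, and then it needs exactly one. We also find the least possible growth of an infinite dimensional, connected, coradically graded coalgebra of finite type which generates its right comodules. Its $n$-th component has dimension $n+1+\omega(n)$ with $0\leq\omega(n)\to\infty$, and the divergence can be arbitrarily slow. In the other direction, the generating condition implies that $C$ is right quasi-co-Frobenius whenever $C^*$ satisfies a polynomial identity.
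\end{abstract}

\section{Introduction}

Every ring is a projective generator for its modules, and asking also for the dual properties leads to the quasi-Frobenius and pseudo-Frobenius rings. For a coalgebra $C$ over a field $K$ the roles are reversed: $C$ is automatically an injective cogenerator for its comodules, while projectivity and generation are restrictions. Following G\'omez-Torrecillas and N\u ast\u asescu \cite{GN}, $C$ is called right quasi-co-Frobenius (QcF) if it embeds in a free right $C^*$-module, or equivalently if it is projective as a left comodule. In that case the injective envelopes of the simple left comodules are finite dimensional, and $C$ has the \emph{right generating condition}, that is, it generates the category of right comodules.

N\u ast\u asescu, Torrecillas and Van Oystaeyen \cite{NTvO} asked whether the generating condition conversely implies the QcF property. It does for cocommutative coalgebras \cite{GMN}, for coalgebras with finite coradical filtration \cite{NTvO}, and for monomial coalgebras \cite{HT}. In general it does not, as was shown by Iovanov \cite{I} and by Haim and Torrecillas \cite{HT}. The main results of \cite{I} are the following.

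\begin{theorem}[Iovanov]\label{old}
(1) Every coalgebra $C$ embeds in a coalgebra $D$ such that each finite dimensional right $D$-comodule is a quotient of $D$. If $K$ is algebraically closed and $C$ is connected, then $D$ can be chosen connected.\\
(2) A coalgebra with the right generating condition is right QcF if its indecomposable injective left comodules have finite Loewy length.
\end{theorem}

Here and below, $C_0\subseteq C_1\subseteq\cdots$ is the coradical filtration, and $C$ is \emph{connected} if $\dim C_0=1$. It is \emph{of finite type} if $\dim C_1<\infty$, in which case every $C_n$ is finite dimensional. The field $K$ is arbitrary and coalgebras are nonzero. General facts about coalgebras can be found in \cite{DNR} and \cite{M}.

\vspace{.3cm}

The coalgebras built in \cite{I} and \cite{HT} are very large. The first construction of \cite{I} and the tail closure of \cite{HT} add infinitely many simple comodules, and the connected construction of \cite{I} adds infinitely many primitive elements. They leave open whether the coradical can be preserved in general, and whether there is any counterexample of finite type. We know of no earlier answer to either question.

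We prove three embedding theorems. The first (Theorem \ref{A}) contains both assertions of Theorem \ref{old}(1).

\vspace{.2cm}
(A) \emph{Every coalgebra $C$ embeds in a coalgebra $D$ which has all its finite dimensional right comodules as quotients, with $D_0=C_0$ and $\dim D\leq\max(\dim C,\aleph_0)$. If $C$ is of finite type, then so is $D$.}
\vspace{.2cm}

The second (Theorem \ref{B}) gives a necessary and sufficient condition for a pointed coalgebra with finite quiver to have such an extension, with the generating condition, inside its own path coalgebra. For connected coalgebras no finiteness assumption is needed.

\vspace{.2cm}
(B) \emph{A connected coalgebra $C\neq K$ embeds in a coalgebra $D$ with the right generating condition and with $D_1=C_1$ if and only if $C$ is not a cofree connected coalgebra. In the cofree case one additional primitive element suffices.}
\vspace{.2cm}

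The third (Theorem \ref{C}) controls the whole coradical filtration in the graded case. Combined with a lower bound, it gives the exact threshold at which counterexamples appear.

\vspace{.2cm}
(C) \emph{Let $\omega$ be a real function on the positive integers. There is an infinite dimensional, connected, coradically graded coalgebra $D$ of finite type, with the right generating condition and with $\dim D_n/D_{n-1}\leq n+1+\omega(n)$ for all $n\geq1$, if and only if $\omega\geq 0$ and $\omega(n)\to\infty$.}
\vspace{.2cm}

Section 3 proves the restrictions behind (B) and (C), and extends Theorem \ref{old}(2). Section 4 contains the constructions. As in \cite{I} and \cite{HT}, we enlarge the coalgebra once for each finite dimensional comodule in a sufficiently large family. The difference is that the new vertices and arrows used there are replaced by long non-overlapping words in a fixed alphabet. Such words are a classical device for embedding algebras in algebras with few generators, and our treatment of leading words follows the idea of Anick's combinatorially free sets \cite{An}.

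\section{Comodules, paths and words}

Let $C$ be a coalgebra and $A=C^*$. We identify right comodules with rational left $A$-modules, and left comodules with rational right $A$-modules. The actions on $C$ are $a\cdot c=c_{(1)}a(c_{(2)})$ and $c\cdot a=a(c_{(1)})c_{(2)}$, so that
$$(ab)(c)=a(b\cdot c)=b(c\cdot a).$$
The endomorphisms of the right comodule $C$ are the maps $c\mapsto c\cdot a$, and symmetrically on the other side. We give $A$ the finite topology, for which multiplication and transposes of linear maps are continuous. If $I$ is an ideal of $A$, then $I^\perp$ is a subcoalgebra with dual $A/\overline I$, where $\overline I$ is the closure of $I$. We also use that $(C_0^\perp)^{n+1}\subseteq C_n^\perp$, and that $B_n=B\cap C_n$ for any subcoalgebra $B$.

The first lemma is known; see \cite{NTvO} and \cite[Proposition 3.5]{HT}.

\begin{lemma}\label{dual}
A finite dimensional right comodule $M$ is a quotient of $C^n$ if and only if $M^*$ embeds in the right module $A^n$. Hence $C$ has the right generating condition if and only if every finite dimensional left comodule embeds in some $A^n$.
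\end{lemma}
\begin{proof}
The formula $\psi(\xi)(c)=\xi(\varphi(c))$ matches linear maps $\varphi:C^n\to M$ with linear maps $\psi:M^*\to A^n$. One of them is $A$-linear exactly when the other is, and $\varphi$ is onto exactly when $\psi$ is injective. For the last assertion, note that every comodule is a sum of finite dimensional ones.
\end{proof}

A finite dimensional module with simple socle which embeds in a direct sum embeds in one of the summands. We use this without further mention.

The path coalgebra $KQ$ of a quiver $Q$ has the paths as a basis, with $\Delta(p)=\sum_{p=qq'}q\otimes q'$. Paths are composed from left to right, and $(KQ)_n$ is spanned by those of length at most $n$. A subcoalgebra is \emph{admissible} if it contains all vertices and arrows. Every pointed coalgebra is isomorphic to an admissible subcoalgebra of the path coalgebra of its quiver \cite{CM}. We view $(KQ)^*$ as the algebra of possibly infinite linear combinations of paths, and write $e_v$ for the idempotent at a vertex $v$.

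If $Q$ is an oriented cycle, then every proper subcoalgebra of $KQ$ is finite dimensional. Indeed, a nonzero ideal of $(KQ)^*$ meets some $e_u(KQ)^*e_v$ nontrivially. A nonzero element of this space is a path times a unit, so the ideal contains all sufficiently long paths.

When $Q$ has one vertex and a set $X$ of loops, we write $T(X)$ for $KQ$. This is the cofree connected coalgebra on $KX$, and its basis consists of the words in $X$. Up to isomorphism, the connected coradically graded coalgebras of finite type are the graded subcoalgebras $D=\bigoplus D(n)$ of $T(X)$ with $X$ finite. For these we put
$$h_D(n)=\dim D(n)=\dim D_n/D_{n-1}.$$

\begin{lemma}\label{words}
Let $x\neq y$ be letters of an alphabet $X$, let $\sigma$ be a word, and put $m=|\sigma|+2$. For $\lambda=(k,z)$ with $k\geq1$ and $z\in X$, let
$$u_\lambda=x^m\,y\,\sigma\,z\,y^k\,x\,y .$$
If an occurrence of $u_\lambda$ and an occurrence of $u_\mu$ in some word share a position, then $\lambda=\mu$ and the occurrences coincide.
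\end{lemma}
\begin{proof}
We may assume that $u_\mu$ starts at a position of $u_\lambda$. Its initial block $x^m$ cannot cover the last letter of $u_\lambda$, so this block lies inside $u_\lambda$. Since $|\sigma z|<m$ and $m\geq2$, the only occurrence of $x^m$ in $u_\lambda$ is the initial one. The two words therefore start at the same place, and reading from there determines first $z$ and then $k$.
\end{proof}

Finally, we need the graded form of Bergman's gap theorem. It is \cite[Lemma 2.4]{KL} applied to a basis of normal words.

\begin{lemma}[Bergman]\label{gap}
Let $G=K\oplus G_1\oplus G_2\oplus\cdots$ be a graded algebra generated by the finite dimensional space $G_1$. If $\dim G_n\leq n$ for some $n\geq1$, then the sequence $(\dim G_n)_n$ is bounded.
\end{lemma}

\section{Consequences of the generating condition}

Let $S$ be a simple left $C$-comodule. Its injective envelope $E=E(S)$ is a direct summand of $C$, so we may write $E=e\cdot C$ with $e\in A$ idempotent. An element $t\in A$ vanishes on $E$ if and only if $te=0$.

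\begin{proposition}\label{dich}
Suppose that $C$ has the right generating condition.\\
(i) If $\dim E<\infty$, then $E$ embeds in the right module $A$, and every such embedding splits.\\
(ii) If $\dim E=\infty$, then every finite dimensional left ideal of $A$ vanishes on $E$.
\end{proposition}
\begin{proof}
(i) An embedding exists by Lemma \ref{dual}. Given one, the composite $E\to A\to B^*$ is injective for some finite dimensional subcoalgebra $B$. It has a left inverse, because $B^*$ is a left comodule and $E$ is injective.

(ii) Let $L$ be a finite dimensional left ideal, and suppose that $t(\xi)\neq0$ with $t\in L$ and $\xi\in E$. Then $\xi\cdot t\neq0$, so $s=\xi\cdot ta$ is a nonzero element of $S$ for some $a\in A$. Choose a finite dimensional subcoalgebra $B$ with $La\cap B^\perp=0$. Choose next a finite dimensional subcomodule $N\subseteq E$ with $\xi\in N$ and $\dim N>\dim B$, and an embedding $\psi:N\to A$. Now $\psi(s)=\psi(\xi)ta$ is a nonzero element of $La$. Hence $N\to A\to B^*$ is nonzero on the simple socle of $N$, and so it is injective. This contradicts $\dim N>\dim B$.
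\end{proof}

A nonzero comodule of finite Loewy length has a maximal subcomodule, so the next theorem contains Theorem \ref{old}(2). The implication (ii)$\Rightarrow$(i) can also be extracted from the argument of Haim, Iovanov and Torrecillas for semiartinian self-injective profinite algebras \cite{HIT}. The new condition is (iii), which we handle by a staircase argument of the kind familiar from matrix algebras.

\begin{theorem}\label{pos}
Let $C$ have the right generating condition, and let $E=E(S)$. The following are equivalent:\\
(i) $E$ is finite dimensional and projective.\\
(ii) $E$ has a maximal subcomodule.\\
(iii) The algebra $A/{\rm ann}(E)$ satisfies a polynomial identity.\\
Thus $C$ is right QcF if and only if these conditions hold for all $S$. In particular, $C$ is right QcF if $C^*$ satisfies a polynomial identity.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii) and (iii). By Proposition \ref{dich}(i), it remains to show that (ii) and (iii) fail when $\dim E=\infty$. The dual of a simple quotient of $E$ would be a finite dimensional left ideal of $A$ not vanishing on $E$. So (ii) fails, by Proposition \ref{dich}(ii).

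For (iii), we construct $a_1,a_2,\ldots\in A$ such that each $a_iA$ is rational and
$$a_ia_j=0\quad(i<j),\qquad E\cdot a_n\cdots a_1\neq0\quad(n\geq1).$$
Suppose that $n\geq0$ terms are given, and let $p=a_n\cdots a_1$, with $p=1$ if $n=0$. Take a finite dimensional subcoalgebra $B$ with $a_iB^\perp=0$ for $i\leq n$. Choose $\xi\in E$ and $b\in A$ with $b(\xi\cdot p)\neq0$. Since $\xi\cdot p\in e\cdot C$, we have $\varepsilon(\xi\cdot pbe)=b(\xi\cdot p)\neq0$.

Let $\psi:\xi\cdot A\to A$ be an embedding and put $t=\psi(\xi)pbe$, so that $te=t\neq0$. By Proposition \ref{dich}(ii), $At$ is infinite dimensional. Hence $ut\neq0$ for some $u\in B^\perp$. Set $a_{n+1}=u\psi(\xi)$. Then $a_{n+1}A$ is a quotient of $\xi\cdot A$, and $a_ia_{n+1}=0$ for $i\leq n$. Moreover $a_{n+1}pbe\neq0$, which gives $E\cdot a_{n+1}p\neq0$.

An algebra with a polynomial identity satisfies a multilinear one, in which we may assume that $X_n\cdots X_1$ has coefficient $1$. Every other monomial contains a factor $X_iX_j$ with $i<j$. Substituting $a_i$ for $X_i$ therefore gives $a_n\cdots a_1\notin{\rm ann}(E)$, so (iii) fails. The last assertions follow because $C$ is a direct sum of comodules $E(S)$, and each of them occurs.
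\end{proof}

We turn to the restrictions on the quiver. Call a vertex of $Q$ a \emph{root} if every vertex can be reached from it by a path, and let $R$ be the full subquiver on the roots. Any path ending at a root lies in $R$.

\begin{proposition}\label{nec}
Let $Q$ be a connected quiver with finitely many vertices and at least one arrow. If an admissible subcoalgebra $D\subseteq KQ$ has the right generating condition, then:\\
(a) $Q$ has a root;\\
(b) either $Q$ is an oriented cycle, or two distinct arrows end at the same root;\\
(c) $KR\not\subseteq D$.
\end{proposition}
\begin{proof}
Put $A=D^*$. The injective envelope of the left comodule $Kv$ is $E_v=e_v\cdot D$, which consists of the elements of $D$ that are combinations of paths ending at $v$. Write $u\preceq v$ if $e_uAe_v\neq0$, or equivalently if $E_v\cdot e_u\neq0$. Write $u\leq v$ if there is a path from $u$ to $v$. The relation $\preceq$ is reflexive, holds along every arrow, and implies $\leq$.

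(a) For each $v$, choose a finite dimensional subcomodule $N\subseteq E_v$ with $N\cdot e_u\neq0$ for all $u\preceq v$. Take $N=E_v$ if $E_v$ is finite dimensional. Then $N$ embeds in $e_{\nu(v)}A$ for some vertex $\nu(v)$, and consequently
$$u\preceq v\ \Longrightarrow\ \nu(v)\preceq u .$$
In particular $\nu(v)\leq v$. Applying the implication twice shows that $\nu$ preserves $\preceq$, and hence also $\leq$. For an arrow $u\to v$ we get both $\nu(v)\leq u$ and $\nu(u)\leq v$. Thus, along any walk $v_0,\dots,v_k$ in the underlying graph,
$$\nu^k(v_0)\leq\nu^{k-1}(v_1)\leq\cdots\leq v_k .$$
If $Q$ has $n$ vertices, it follows that $\nu^n(v_0)$ is a root.

Next we prove (c) under the assumption that $R$ has an arrow $\alpha:u\to v$. Since $Ku$ embeds in $A$, there is $a\neq0$ in $A$ with $a=ae_u$ and $a\alpha=0$. If $KR\subseteq D$, then $a(p)\neq0$ for some path $p$ ending at $u$. But then $p\alpha\in D$ and $(a\alpha)(p\alpha)=a(p)\neq0$, a contradiction.

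(b) Suppose that at most one arrow ends at each root. Being strongly connected, $R$ is then an oriented cycle or a vertex without arrows. In both cases $D\cap KR$ is finite dimensional; for the cycle we use the preceding paragraph. So if $v$ is a root, then $E_v$ is finite dimensional. As $e_{\nu(v)}A$ is indecomposable, Proposition \ref{dich}(i) gives $E_v\simeq e_{\nu(v)}A$.

The $E_v$ have distinct socles and $\nu(v)\leq v$, so $\nu$ permutes the roots. Hence $e_rAe_u=0$ whenever $r$ is a root and $u$ is not. No arrow leaves $R$, so $Q=R$ is an oriented cycle. This proves (b). It also shows that $R$ always has an arrow, which completes the proof of (c).
\end{proof}

The last restriction concerns growth.

\begin{proposition}\label{lower}
Let $X$ be finite, and let $D$ be an infinite dimensional graded subcoalgebra of $T(X)$ with the right generating condition. Then $h_D(n)\geq n+1$ for all $n$, and $h_D(n)-n\to\infty$.
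\end{proposition}
\begin{proof}
Put $G_n=D(n)^*$. The algebra $G=\bigoplus G_n$ is generated by $G_1$, every $G_n$ is nonzero, and $D^*=\prod G_n$. The spaces $Z_k=\{a\in G\mid aG_k=0\}$ form an ascending chain of graded two-sided ideals, with $Z_0=0$.

The left comodule $G/G_{>k}$ is killed by $G_{k+1}$ but not by $G_k$, and it embeds in a free $D^*$-module. So some element of $D^*$ is killed on the right by $G_{k+1}$ but not by $G_k$. One of its homogeneous components lies in $Z_{k+1}\setminus Z_k$.

By Proposition \ref{dich}(ii) with $E=D$, we have $G_1a\neq0$ for every nonzero $a\in G$. If $a\in Z_{k+1}\setminus Z_k$ is homogeneous, then $G_1aG_k\neq0$, so $za\in Z_{k+1}\setminus Z_k$ for some $z\in G_1$. Therefore each $Z_{k+1}/Z_k$ is nonzero in all sufficiently large degrees.

It follows that $\dim(Z_k)_n\geq k$ for large $n$, and that each $G/Z_k$ has unbounded Hilbert function. By Lemma \ref{gap}, $\dim(G/Z_k)_n\geq n+1$ for all $n$. Hence $h_D(n)\geq n+1+\dim(Z_k)_n$ for all $k$ and $n$, which gives both assertions.
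\end{proof}

\section{A general class of embeddings}

We look for the extension of $C$ inside a prescribed coalgebra $H$. Put $F=H^*$ and $\kappa=\max(\dim H,\aleph_0)$. Fix a finite set $\mathcal E$ of orthogonal idempotents of $F$ with sum $1$, and a linear map $\chi:F\to K$ with $\chi(1)=1$.

A \emph{system of markers} consists of elements $b_\lambda\in F$, idempotents $e_\lambda\in\mathcal E$ and continuous linear maps $\partial_\lambda:F\to F$, indexed by a set $\Lambda$, with the following two properties.

\vspace{.2cm}
\noindent(M1) For all $a,a'\in F$ and $\lambda,\mu\in\Lambda$,
$$\partial_\lambda(ab_\mu a')=\partial_\lambda(a)\,b_\mu a'+\delta_{\lambda\mu}\,\chi(a)\,e_\lambda a'.$$
(M2) For each $e\in\mathcal E$ and $n\geq0$, there are at least $\kappa$ indices $\lambda$ with $e_\lambda=e$ and $b_\lambda\in H_n^\perp$.
\vspace{.2cm}

One should think of $\partial_\lambda$ as deleting the prefix $b_\lambda$.

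\begin{proposition}\label{engine}
Suppose that $H$ has a system of markers, and let $C\subseteq H$ be a subcoalgebra on which all the $b_\lambda$ vanish. Then there is a subcoalgebra $D$ with $C\subseteq D\subseteq H$ such that every finite dimensional right $D$-comodule is a quotient of $D$.
\end{proposition}
\begin{proof}
Let $\mathcal N$ be the family of left comodules $B^n$, where $n\geq 1$ and $B$ is the subcoalgebra generated by a finite subset of a fixed basis of $H$. Then $|\mathcal N|\leq\kappa$, and every finite dimensional left $H$-comodule embeds in a member of $\mathcal N$. For $N\in\mathcal N$, let $\ell(N)$ be the least $n\geq 0$ with $N\cdot H_n^\perp=0$.

Choose pairwise disjoint finite sets $\Lambda_N\subseteq\Lambda$, for $N\in\mathcal N$, such that $b_\lambda\in H_{\ell(N)}^\perp$ for $\lambda\in\Lambda_N$, and each $e\in\mathcal E$ equals $e_\lambda$ for at least $\dim N$ indices $\lambda\in\Lambda_N$. This is possible by (M2): if $\mathcal N$ is well-ordered in type at most $\kappa$, then fewer than $\kappa$ indices have been used before any given step.

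We define submodules $N^\flat\subseteq N$ and right ideals $P_N\subseteq F$ by induction on $\ell(N)$. Put
$$N^\flat=\{\xi\in N\mid \xi FP_{N'}=0\mbox{ for all $N'\in\mathcal N$ with }\ell(N')<\ell(N)\}.$$
Choose elements $\xi_\lambda\in N^\flat e_\lambda$, for $\lambda\in\Lambda_N$, which together span $N^\flat$. Put
$$P_N=\Big\{\sum_{\lambda\in\Lambda_N}b_\lambda a_\lambda\ \Big|\ a_\lambda\in F,\ \sum_{\lambda\in\Lambda_N}\xi_\lambda a_\lambda=0\Big\}.$$
Let $I$ be the ideal $\sum_NFP_N$, and let $D=I^\perp$. Since $I\subseteq C^\perp$, we have $C\subseteq D$.

Observe that $N^\flat I=0$. If $\ell(N')<\ell(N)$, then $FP_{N'}$ kills $N^\flat$ by definition. Otherwise $FP_{N'}\subseteq H_{\ell(N')}^\perp\subseteq H_{\ell(N)}^\perp$, which kills all of $N$.

By the definition of $P_N$, there is a homomorphism of right modules
$$\iota:N^\flat\to F/\overline I=D^*,\qquad \sum\xi_\lambda a_\lambda\mapsto\sum b_\lambda a_\lambda+\overline I .$$
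To see that it is injective, consider the linear map
$$\varphi:F\to N^\flat,\qquad\varphi(a)=\sum_{\lambda\in\Lambda_N}\xi_\lambda\,\partial_\lambda(a).$$
It is continuous for the discrete topology on $N^\flat$, since $N^\flat$ is rational. For $N'\in\mathcal N$ and $t=\sum_{\mu\in\Lambda_{N'}}b_\mu a_\mu$, condition (M1) gives
\begin{equation}\label{key}
\varphi(at)=\varphi(a)\,t+\chi(a)\sum_{\lambda\in\Lambda_N\cap\Lambda_{N'}}\xi_\lambda a_\lambda .
\end{equation}
Suppose that $t\in P_{N'}$, written with $\sum\xi_\mu a_\mu=0$. The first term on the right vanishes because $N^\flat I=0$. The sum is empty if $N'\neq N$, and it is zero if $N'=N$. So $\varphi$ vanishes on $I$, and hence on $\overline I$.

Now apply (\ref{key}) with $a=1$, $N'=N$ and arbitrary $a_\lambda$. Since $Nb_\lambda=0$ for $\lambda\in\Lambda_N$, we obtain $\varphi(\sum b_\lambda a_\lambda)=\sum\xi_\lambda a_\lambda$. Thus $\varphi$ induces a linear left inverse of $\iota$.

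Finally, a finite dimensional left $D$-comodule embeds in some $N\in\mathcal N$. Its image is killed by $I$, so it lies in $N^\flat$ and embeds in $D^*$. We conclude by Lemma \ref{dual}.
\end{proof}

Now let $C$ be an arbitrary coalgebra. Take a set $X$ with $|X|=2$ if $\dim C\leq\aleph_0$, and with $|X|=\dim C$ otherwise. For each word $z_1\cdots z_n$ in $X$, with $n\geq0$, take a copy of $C^{\otimes(n+1)}$ and write its pure tensors as $c_0z_1c_1\cdots z_nc_n$. Let $H$ be the direct sum of these spaces, graded by $n$. Define
$$\Delta(c_0z_1\cdots z_nc_n)=\sum_{i=0}^n\ c_0z_1\cdots z_i(c_i)_{(1)}\otimes(c_i)_{(2)}z_{i+1}\cdots z_nc_n ,$$
and extend $\varepsilon$ by zero in positive degrees. This is the cotensor coalgebra \cite{Ni} of the bicomodule $C\otimes KX\otimes C$ over $C$. It is a graded coalgebra whose component of degree zero is $C$.

\begin{proposition}\label{free}
(i) $H_0=C_0$ and $H_1\subseteq C_1\oplus\bigoplus_{z\in X}C_0zC_0$.\\
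(ii) $H$ has a system of markers vanishing on $C$.
\end{proposition}
\begin{proof}
(i) The coradical of a graded coalgebra lies in degree zero, so $H_0=C_0$. Hence $H_1=\Delta^{-1}(C_0\otimes H+H\otimes C_0)$ is a graded subspace, equal to $C_1$ in degree zero.

Let $h\in H_1$ have degree $n\geq1$. We can recover $h$ from any component $\Delta_{i,n-i}(h)$ of $\Delta(h)$, by applying $\varepsilon$ to one of the two factors next to the cut. If $n\geq2$, then $\Delta_{1,n-1}(h)=0$, and so $h=0$. If $n=1$, then $\Delta_{0,1}(h)\in C_0\otimes H$ and $\Delta_{1,0}(h)\in H\otimes C_0$. Thus $h$ lies in both $\bigoplus_zC_0zC$ and $\bigoplus_zCzC_0$, as required.

(ii) For a word $u$ of length $l\geq1$, let $b_u\in F$ be $\varepsilon^{\otimes(l+1)}$ on the summand belonging to $u$, and zero on the other summands. Then
\begin{equation}\label{occ}
(ab_ua')(c_0z_1\cdots z_nc_n)=\sum_i a(c_0\cdots c_i)\,\varepsilon(c_{i+1})\cdots\varepsilon(c_{i+l-1})\,a'(c_{i+l}\cdots c_n),
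\end{equation}
where the sum is over those $i$ with $z_{i+1}\cdots z_{i+l}=u$. In particular, $b_u$ is the product of the $b_z$ over the letters $z$ of $u$. So $b_u$ vanishes on $C$ and on $H_{l-1}$.

Take the words $u_\lambda$ of Lemma \ref{words} with $\sigma$ empty. Put $b_\lambda=b_{u_\lambda}$ and $\mathcal E=\{1\}$. Condition (M2) holds because $\kappa=\max(|X|,\aleph_0)$. Choose $g\in C$ with $\varepsilon(g)=1$, and put $\chi(a)=a(g)$. If $u_\lambda=t_1\cdots t_l$ with $t_i\in X$, define
$$\partial_\lambda(a)(h)=a(g\,t_1\,g\,t_2\cdots g\,t_l\,h).$$
This map is a transpose, so it is continuous.

Let $h$ be a pure tensor belonging to a word $w$, and compute $\partial_\lambda(ab_\mu a')(h)$ from (\ref{occ}). By Lemma \ref{words}, an occurrence of $u_\mu$ in $u_\lambda w$ either lies inside $w$, or is the initial occurrence of $u_\lambda$ with $\mu=\lambda$. Those of the first kind contribute $(\partial_\lambda(a)b_\mu a')(h)$, and the second kind contributes $\delta_{\lambda\mu}a(g)a'(h)$. This is (M1).
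\end{proof}

\begin{theorem}\label{A}
Every coalgebra $C$ over any field embeds in a coalgebra $D$ with the following properties:\\
(i) Every finite dimensional right $D$-comodule is a quotient of $D$. In particular, $D$ has the right generating condition.\\
(ii) $D_0=C_0$ and $\dim D\leq\max(\dim C,\aleph_0)$.\\
(iii) If $\dim C\leq\aleph_0$, then $\dim D_1/C_1\leq2(\dim C_0)^2$. In particular, $D$ is of finite type if $C$ is.
\end{theorem}
\begin{proof}
Propositions \ref{engine} and \ref{free}(ii) give $C\subseteq D\subseteq H$ satisfying (i). The rest follows from Proposition \ref{free}(i), since $D_n=D\cap H_n$ and $\dim H=\max(\dim C,\aleph_0)$.
\end{proof}

\begin{example}
\rm A coalgebra with property (i) is infinite dimensional, whereas a right QcF coalgebra with finite dimensional coradical is finite dimensional. So every coalgebra of finite type lies in a coalgebra of finite type which generates its right comodules and is not right QcF.
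\end{example}

\subsection*{A construction without new arrows}

We now show that the conditions of Proposition \ref{nec} are also sufficient. Every path may occur in some element of $C$, so the markers can no longer be words. We build them from a single relation of $C^*$.

\begin{proposition}\label{quiv}
Let $Q$ be a quiver which is finite or has only one vertex. Suppose that two distinct arrows $x,y$ end at a root $r$. If $C\subseteq KQ$ is a subcoalgebra with $KR\not\subseteq C$, then $KQ$ has a system of markers vanishing on $C$.
\end{proposition}
\begin{proof}
Put $F=(KQ)^*$. Some element of $C^\perp$ is nonzero on a path in $R$. Multiplying it on both sides by suitable paths, we obtain $0\neq f\in e_rC^\perp e_r$. Well-order the arrows, and order the paths first by length and then lexicographically, with the vertices in any order. This is a well-order. Let $w$ be the least path occurring in $f$, and scale $f$ so that $w$ has coefficient $1$.

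Let $X$ be the set of arrows ending at $r$. The \emph{trace} of a path is the word in $X$ obtained by erasing all its other arrows. For each vertex $v$, fix a shortest path $q_v$ from $r$ to $v$; its trace is empty. For $z\in X$ with source $v$, put $\hat z=q_vz$, a closed path at $r$ with trace $z$. Choose a sequence of vertices $v(1),v(2),\ldots$ in which each vertex appears infinitely often.

Let $\sigma$ be the trace of $w$, and $m=|\sigma|+2$. For $\lambda=(k,z)$ with $k\geq1$ and $z\in X$, put $e_\lambda=e_{v(k)}$ and
$$w_\lambda=x\,\hat x^{m-1}\hat y\ w\ \hat z\,\hat y^k\hat x\,\hat y\,q_{v(k)},\qquad
b_\lambda=x\,\hat x^{m-1}\hat y\ f\ \hat z\,\hat y^k\hat x\,\hat y\,q_{v(k)} .$$
Then $b_\lambda\in C^\perp$, and all paths in $b_\lambda$ have length greater than $k$. Our assumption on $Q$ gives $\kappa=\max(|X|,\aleph_0)$. So (M2) holds, with $\mathcal E$ the set of vertex idempotents.

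The path $w_\lambda$ has trace $u_\lambda$, and its first arrow belongs to $X$. If occurrences of $w_\lambda$ and $w_\mu$ in a path share an arrow, then the first arrow of one lies in the other, so their traces share a position. By Lemma \ref{words}, $\lambda=\mu$ and the occurrences coincide.

Let $o$ be the source of $x$, and put $\chi(a)=a(o)$. Let $\partial^0_\lambda$ be the transpose of $p\mapsto w_\lambda p$, where a product of paths that cannot be composed is zero. For paths $a,a'$, a path $aw_\mu a'$ begins with $w_\lambda$ exactly when either $a$ begins with $w_\lambda$, or $a=e_o$ and $\lambda=\mu$. Hence
\begin{equation}\label{mono}
\partial^0_\lambda(aw_\mu a')=\partial^0_\lambda(a)w_\mu a'+\delta_{\lambda\mu}\chi(a)e_\lambda a'
\end{equation}
for all paths $a,a'$, and by continuity for all $a,a'\in F$.

It remains to pass from $w_\lambda$ to $b_\lambda$. For a path $p$, let $\theta(p)\in F$ be obtained by replacing every occurrence of every $w_\lambda$ in $p$ by the corresponding $b_\lambda$. This makes sense because the occurrences are disjoint. By the choice of $w$, the element $\theta(p)-p$ involves only paths greater than $p$.

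If a path $p'$ occurs in $\theta(p)$, then $p$ is no longer than $p'$ and uses only arrows of $p'$ and $w$. There are finitely many such $p$. Therefore
$$p'\mapsto\sum_p\theta(p)(p')\,p$$
defines a linear endomorphism of $KQ$. It sends $p'$ to $p'$ plus a combination of smaller paths, so it is bijective, the order being a well-order. Its transpose extends $\theta$ to a linear homeomorphism of $F$. We have
$$\chi\theta=\chi,\qquad\theta(e_va)=e_v\theta(a),\qquad\theta(aw_\mu a')=\theta(a)\,b_\mu\,\theta(a').$$
Indeed, these identities hold for paths, the last one by disjointness of occurrences, and they extend by continuity. Applying $\theta$ to (\ref{mono}) now shows that the maps $\partial_\lambda=\theta\,\partial^0_\lambda\,\theta^{-1}$ satisfy (M1).
\end{proof}

The connected components of a quiver give direct summands of the coalgebra and can be treated separately. So we state the criterion for connected quivers.

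\begin{theorem}\label{B}
Let $Q$ be a connected quiver with at least one arrow, which is finite or has only one vertex. Let $C\subseteq KQ$ be an admissible subcoalgebra. There is a subcoalgebra $D$ with $C\subseteq D\subseteq KQ$ and with the right generating condition if and only if the following hold:\\
(a) $Q$ has a root;\\
(b) either $Q$ is an oriented cycle, or two distinct arrows end at the same root;\\
(c) $KR\not\subseteq C$.\\
If they hold and $Q$ is not an oriented cycle, then $D$ can be chosen to have all its finite dimensional right comodules as quotients.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{nec}. Assume (a)--(c). If $Q$ is not an oriented cycle, apply Propositions \ref{quiv} and \ref{engine}. If it is, then $C$ is finite dimensional by (c), so it lies in some $D=(KQ)_n$. The dual of $D$ is a self-injective Nakayama algebra, and Lemma \ref{dual} applies.
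\end{proof}

\begin{corollary}\label{conn}
Let $C\neq K$ be a connected coalgebra, and let $X$ be a basis of its primitive elements. Then $C$ embeds in a coalgebra $D$ with the right generating condition and $D_1=C_1$ if and only if $C\not\simeq T(X)$. If $C\simeq T(X)$, then $C$ embeds in a connected coalgebra $D$ with the right generating condition and $\dim D_1/C_1=1$.
\end{corollary}
\begin{proof}
View $C$ as an admissible subcoalgebra of $T(X)$. Conditions (a) and (b) are automatic for one vertex, so Theorem \ref{B} applies whenever $C\neq T(X)$. It also applies to $T(X)\oplus Kx\subseteq T(X\cup\{x\})$, where $x$ is a new letter. This gives the last assertion.

Suppose finally that $C=T(X)\subseteq D$ and $D_1=C_1$. Extend the projection $T(X)\to KX$ linearly to $D$. By cofreeness we obtain a coalgebra map $D\to T(X)$ which is the identity on $T(X)$. A coalgebra map which is injective on $D_1$ is injective \cite[Theorem 5.3.1]{M}. So $D=T(X)$, and this coalgebra fails the generating condition by Proposition \ref{nec}(c).
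\end{proof}

Dualizing gives a statement about rings.

\begin{corollary}
Let $F=K\langle\langle x_1,\dots,x_d\rangle\rangle$ with $d\geq2$. Every nonzero closed ideal $I$ of $F$ contains a closed ideal $I'$ such that $F/I'$ is infinite dimensional and left self-injective.
\end{corollary}
\begin{proof}
Write $F=H^*$ with $H=T(\{x_1,\dots,x_d\})$. Since $0\neq Ix_1^2\subseteq I\cap H_1^\perp$, the admissible subcoalgebra $I^\perp+H_1$ is proper. By Theorem \ref{B}, it lies in an infinite dimensional $D\subseteq H$ with the right generating condition. Put $I'=D^\perp$.

We recall the standard argument that a generator is flat over its endomorphism ring. Suppose that $\sum_{i=1}^n c_i\cdot a_i=0$ with $c_i\in D$ and $a_i\in D^*$. The kernel of the right comodule map $D^n\to D$, $(d_i)\mapsto\sum d_i\cdot a_i$, is generated by $D$. So we can write $c_i=\sum_jc'_j\cdot b_{ji}$ with $\sum_ib_{ji}a_i=0$ for all $j$. By the equational criterion, $D$ is a flat right $D^*$-module. Its dual $D^*=F/I'$ is therefore an injective left module.
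\end{proof}

\subsection*{A construction of least growth}

Proposition \ref{engine} imposes relations on a large algebra and gives no useful bound on growth. To approach the bound of Proposition \ref{lower}, we instead build the coalgebra from below. The elements $\Phi(m)$ defined here play the role of the multipaths adjoined in \cite{HT}.

Let $Y$ be a finite nonempty set, let $y\in Y$, and let $C$ be a graded admissible subcoalgebra of $T(Y)$. Take a new letter $x$ and put $T=T(Y\cup\{x\})$. Juxtaposition in $T$ will mean concatenation. For a word $u$, let $h\mapsto u^{-1}h$ and $h\mapsto hu^{-1}$ be the linear maps which delete the prefix, respectively the suffix, $u$ from a word, and which kill the words not having it. The first is an endomorphism of the right comodule $T$. A subspace of $T$ is a subcoalgebra exactly when it is stable under both operations for every letter.

We begin with the graded subcoalgebra
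$$D^{(0)}=K[x]\,C+{\rm span}\{x^iyx^j\mid i,j\geq0\}.$$
Its component of degree $n\geq1$ has dimension $\dim C_n+n-1$.

Fix a function $\omega\geq0$ with $\omega(n)\to\infty$. Call a finite dimensional graded subspace $U\subseteq yT$ \emph{small} if $\sum_{i\leq n}\dim U(i)\leq\omega(n)$ for all $n\geq1$. A small space stays small when we add a graded subspace of $yT$ whose dimension is bounded in advance and whose degrees are sufficiently high.

We construct small spaces $0=U_0\subseteq U_1\subseteq\cdots$ such that each
$$D^{(k)}=D^{(0)}+K[x]\,U_k$$
is a subcoalgebra. Note that $xD^{(k)}\subseteq D^{(k)}$.

Suppose that $U_{k-1}$ is given. Let $B=B^{(k)}$ be the part of $D^{(k-1)}$ of degree at most $k$, a finite dimensional graded subcoalgebra. Let $M=M_k$ be the free left $B^*$-module of rank $k$. It is a graded right $B$-comodule, with $B(i)^*$ placed in degree $-i$. Choose a homogeneous basis $m_1,\dots,m_r$ of $M$, and write the coaction as $m\mapsto\sum_jm_j\otimes c_j(m)$. Then $m\mapsto(c_j(m))_j$ is an injective comodule map $M\to B^r$. For homogeneous $m$, the element $c_j(m)$ has degree $\deg m-\deg m_j$.

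For an integer $d$, put
$$d_j=d-j+\deg m_j,\qquad U'=\sum_{j=1}^r yx^{d_j}B .$$
We have $\dim U'\leq r\dim B$, whatever $d$ is. Fix $d$ so large that $U_{k-1}+U'$ is small, and that all $d_j$ are positive and exceed all the numbers $s_i$ chosen at earlier steps. Next, for an integer $s$, put
$$s_j=s+j,\qquad u_j=yx^{s_j}yx^{d_j},\qquad\Phi(m)=\sum_{j=1}^ru_j\,c_j(m),$$
$$U''=\Phi(M)+{\rm span}\{yx^{s_j}yx^i\mid1\leq j\leq r,\ 0\leq i<d_j\}.$$
The map $\Phi$ is homogeneous of degree $s+d+2$, so $U''$ is graded. Its degrees exceed $s$, and its dimension is at most $r+\sum d_j$, whatever $s$ is. Fix $s$ larger than all degrees occurring in $U_{k-1}+U'$, and so large that $U_k=U_{k-1}+U'+U''$ is small.

\begin{proposition}\label{step}
(i) $D^{(k)}$ is a subcoalgebra, so the construction can be continued.\\
(ii) Each $M_k$ is a quotient of the right comodule $D=\bigcup_l D^{(l)}$.
\end{proposition}
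\begin{proof}
(i) It is enough to show that deleting a first or last letter takes $U'+U''$ into $D^{(k)}$. The same then holds for $x^i(U'+U'')$, because $xD^{(k)}\subseteq D^{(k)}$. For the first letter, which is $y$, we have
$$y^{-1}U'\subseteq K[x]B\subseteq D^{(k-1)},\qquad y^{-1}\Phi(M)\subseteq K[x]U',\qquad x^{s_j}yx^i\in D^{(0)} .$$

For the last letter $z$, use the identity $(uc)z^{-1}=u(cz^{-1})+\varepsilon(c)\,uz^{-1}$, where $u$ is a word and $c\in T$. It gives $U'z^{-1}\subseteq U'+D^{(0)}$. Since $c_j$ is a comodule map, $c_j(m)z^{-1}=c_j(z\cdot m)$, where $z$ acts as an element of $T^*$. Hence
$$\Phi(m)z^{-1}=\Phi(z\cdot m)+\sum_j\varepsilon(c_j(m))\,u_jz^{-1}\in U''.$$
Lastly, deleting the final letter of $yx^{s_j}yx^i$ with $i<d_j$ gives either another such word or $yx^{s_j}\in D^{(0)}$.

(ii) With the notation of step $k$, consider the right comodule map
$$\Psi:D\to T^r,\qquad\Psi(h)=(u_j^{-1}h)_j .$$
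Since the $s_j$ are distinct, $\Psi(\Phi(m))=(c_j(m))_j$, and $\Psi$ kills the words $yx^{s_j}yx^i$ with $i<d_j$. It also kills all the other elements in our spanning set of $D$:
\begin{itemize}
\item those of $D^{(0)}$, because a word occurring there either has no factor $yx$ or contains $y$ only once;
\item those lying in $xT$;
\item those of $U_{k-1}+U'$, because their degrees are less than $s$;
\item those of the spaces $U'$ and $U''$ of later steps, because their words begin with $yx^n$ for some $n>s_r$.
\end{itemize}
Therefore $\Psi(D)=\Psi(\Phi(M))\simeq M$.
\end{proof}

\begin{theorem}\label{C}
Let $C\neq K$ be a connected coradically graded coalgebra of finite type, and let $0\leq\omega(n)\to\infty$. Then $C$ embeds in a connected coradically graded coalgebra $D$ with $\dim D_1/C_1=1$, such that every finite dimensional right $D$-comodule is a quotient of $D$ and
$$h_D(n)\leq\dim C_n+n-1+\omega(n)\qquad\mbox{for all }n\geq1 .$$
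\end{theorem}
\begin{proof}
Take $D$ as in Proposition \ref{step}, so that $D_1=C_1\oplus Kx$. The component of degree $n$ of $K[x]U_k$ is $\sum_{i\leq n}x^{n-i}U_k(i)$, which has dimension at most $\omega(n)$. This gives the bound on $h_D$.

The subcoalgebras $B^{(k)}$ increase and have union $D$. So a finite dimensional right $D$-comodule $L$ is a $B^{(k)}$-comodule for some $k\geq\dim L$. It is then a quotient of the free module $M_k$, and hence of $D$.
\end{proof}

\begin{example}
\rm Take $C=K\oplus Ky$. For any $\omega$ with $0\leq\omega(n)\to\infty$, we obtain an infinite dimensional graded subcoalgebra $D$ of $T(\{x,y\})$ which generates its right comodules, is not right QcF, and satisfies
$$h_D(n)\leq n+1+\omega(n)\qquad(n\geq1).$$
By Proposition \ref{lower}, no infinite dimensional graded subcoalgebra of any $T(X)$ with $X$ finite has the right generating condition and satisfies this bound if $\omega$ takes a negative value or does not tend to infinity. This proves (C). The grading is used in Proposition \ref{lower}, and we do not claim that lower bound for ungraded coalgebras.
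\end{example}

\end{document}
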